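\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\ot}{\otimes}
\newcommand{\lot}{\otimes^{\mathbf{L}}}
\newcommand{\rad}{\mathfrak{r}}
\newcommand{\Fg}{\textup{\textbf{Fg}}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hoch}{HH}
\DeclareMathOperator{\der}{D}
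\DeclareMathOperator{\sing}{D_{sg}}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\stable}{stab}

\begin{document}

\title[Separable divisors of exterior algebras]{Separable divisors of exterior algebras and finitely generated cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize finite generation of cohomology in terms of separable division. Over a perfect field, a selfinjective algebra has finitely generated cohomology if and only if it separably divides the tensor product of an exterior algebra and an algebra of finite global dimension, and there is a similar statement for arbitrary finite dimensional algebras. Over the complex numbers, an algebra separably divides an exterior algebra if and only if it is selfinjective, has finitely generated cohomology, and is defined over a number field. Consequently, a finite tensor category over the algebraic numbers satisfies the conjecture of Etingof and Ostrik precisely when it separably divides a symmetric one.
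\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The support varieties of \cite{SnashallSolberg} give a useful theory for a finite dimensional algebra when its Hochschild cohomology ring is Noetherian and acts finitely on all extension groups; see \cite{EHSST}. This condition is known as \Fg. It holds for group algebras, exterior algebras and commutative complete intersections, and Etingof and Ostrik conjectured in \cite{EtingofOstrik} that its analogue holds for every finite tensor category.

One way of verifying \Fg\ is to compare the algebra with a simpler one. An algebra $A$ \emph{separably divides} an algebra $B$ if $A$ is a bimodule summand of a product $V\ot_BU$, where $U$ and $V$ are projective on both sides (cf.\ \cite{Kadison, Linckelmann, BerghErdmann}). Extending a theorem of Linckelmann \cite{Linckelmann}, Bergh proved in \cite{Bergh} that \Fg\ then descends from $B$ to $A$. He applied this to finite symmetric tensor categories in characteristic zero, which by Deligne's theorem are separably equivalent to exterior algebras. That application depends on a classification, and so one may ask how far the method can reach. The known obstructions to separable division, such as complexity and representation type (cf.\ \cite{Peacock}), do not answer this question, since the exterior algebra may be as large as we please.

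In this paper, we prove the converse of Bergh's theorem, in the following sense: \emph{every} instance of \Fg\ descends from an exterior algebra, up to a factor of finite global dimension. Write $\Lambda_n$ for the exterior algebra on $n$ generators. For a selfinjective algebra $A$ over a perfect field, we show in Theorem \ref{thm:converse} that
$$A \text{ satisfies } \Fg \iff A \text{ separably divides } \Gamma\ot\Lambda_d$$
for some $d$ and some algebra $\Gamma$ of finite global dimension. The least possible $d$ is the Krull dimension of the Hochschild cohomology ring. For algebras that are not selfinjective, the same holds for Gorenstein algebras and the quasi-division introduced in \cite{Bergh}.

We then determine, in characteristic zero, when the factor $\Gamma$ can be removed. The answer is arithmetic, and has the same form as Belyi's characterization \cite{Belyi} of the curves defined over number fields. By Theorem \ref{thm:belyi}, for any finite dimensional complex algebra $A$,
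$$A \text{ separably divides some } \Lambda_n \iff
\begin{cases} A \text{ is selfinjective,}\\ A \text{ satisfies } \Fg, \text{ and}\\ A \text{ is defined over } \Qbar. \end{cases}$$
For example, small quantum groups separably divide exterior algebras, although no structural relation between the two is apparent. Some commutative complete intersections do not.

The proofs combine three known devices: Auslander's realization of an algebra as a corner of an algebra of finite global dimension \cite{Auslander}, Koszul objects as in \cite{BIKO}, and the comparison of Mac Lane and Hochschild homology through functor categories \cite{JibladzePirashvili}. The idea of passing through a directed algebra is close in spirit to Orlov's embedding theorems \cite{Orlov}. There the target depends on the given algebra, whereas in Theorem \ref{thm:belyi} it comes from one fixed sequence.

The last section contains the applications to finite tensor categories. We do not settle the conjecture of Etingof and Ostrik. What we show is that, over $\Qbar$, the sufficient condition used in \cite{Bergh} is also necessary.

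\section{A derived form of separable division}\label{sec:derived}

In this section, we introduce a version of separable division for complexes. It is easier to establish, and we show that it can be converted into the usual one. Throughout the paper, $k$ is a perfect field, $\ot$ means $\ot_k$, and algebras are finite dimensional over $k$. Modules over algebras are finitely generated, except in derived categories and in bar complexes. We write $\der(A)$ for the derived category of all left $A$-modules, $A^e$ for $A\ot A^{\op}$, and $D$ for the duality $\Hom_k(-,k)$. The radical of an algebra is denoted by $\rad$. A complex with finite dimensional total cohomology is perfect over $A$ if and only if its derived tensor product with $A/\rad$ is bounded.

The algebra $A$ satisfies \Fg\ if $\Hoch^*(A)$ is Noetherian and $\Ext_A^*(M,N)$ is a finitely generated module over it, for all modules $M$ and $N$. The duality $D$ shows that this condition is left-right symmetric.

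\begin{definition}\cite{Bergh, BerghErdmann}
Consider bimodules ${_BU_A}$ and ${_AV_B}$ which are projective on both sides. If they can be chosen so that $A$ is a direct summand of the bimodule $V\ot_BU$, then $A$ \emph{separably divides} $B$. If they can be chosen so that some bimodule syzygy of $A$ is a direct summand of $V\ot_BU$, then $A$ \emph{separably quasi-divides} $B$. Two algebras are \emph{separably equivalent} if each separably divides the other.
\end{definition}

We shall use the following results. The first two are \cite[Corollary 3.8]{Bergh} and \cite[Theorem 5.3 and Remark 5.4]{Bergh}, and the third is part of \cite[Theorem 2.5]{EHSST}.

\begin{theorem}\label{thm:known}
Let $A$ and $B$ be algebras.

\emph{(1)} If $B$ satisfies \Fg\ and $A$ separably divides $B$, then $A$ satisfies \Fg.

\emph{(2)} If $B$ satisfies \Fg, and $A$ is Gorenstein and separably quasi-divides $B$, then $A$ satisfies \Fg.

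\emph{(3)} If $A$ satisfies \Fg, then it is Gorenstein.
\end{theorem}

It is convenient to work with the algebra
$$T_n=k[y_1,\dots,y_n]/(y_1^2,\dots,y_n^2)$$
in place of the exterior algebra $\Lambda_n$.

\begin{remark}\label{rem:exterior}
(1) In characteristic two, $T_n=\Lambda_n$. In other characteristics, let $G=(\mathbb{Z}/2)^n$ act on both algebras, with its $i$th generator $g_i$ changing the sign of the $i$th variable. The elements $y_ig_1\cdots g_{i-1}$ of $T_n\rtimes G$ anticommute and square to zero, and they give an isomorphism $\Lambda_n\rtimes G\simeq T_n\rtimes G$. Since the order of $G$ is invertible, each algebra is separably equivalent to its skew group algebra (see the proof of \cite[Theorem 4.1]{Bergh}). Hence $\Gamma\ot T_n$ and $\Gamma\ot\Lambda_n$ are separably equivalent for every algebra $\Gamma$. In particular, they have the same separable divisors and quasi-divisors.

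(2) The commutative complete intersection $T_n$ satisfies \Fg; see \cite{SnashallSolberg}. If $\Gamma$ has finite global dimension, then $B=\Gamma\ot T_n$ also satisfies \Fg. Indeed,
$$\Ext_B^*(B/\rad,B/\rad)\simeq\Ext_\Gamma^*(\Gamma/\rad,\Gamma/\rad)\ot\Ext^*_{T_n}(k,k)$$
is finitely generated over $\Hoch^*(T_n)$, which maps to $\Hoch^*(B)$, and this suffices by \cite[Proposition 2.4]{EHSST}.
\end{remark}

\begin{definition}
The algebra $A$ \emph{factors through} the algebra $B$ if there are complexes $U\in\der(B\ot A^{\op})$ and $V\in\der(A\ot B^{\op})$ such that $U$ is perfect over $B$, and $A$ is a direct summand of $V\lot_BU$ in $\der(A^e)$. The factorization is \emph{proper} if $U$ is also perfect over $A^{\op}$.
\end{definition}

No finiteness is required of $V$.

\begin{lemma}\label{lem:basic}
\emph{(1)} If $A$ factors through $B$, and $B$ through $B'$, then $A$ factors through $B'$.

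\emph{(2)} Factorizations are preserved by extension of the ground field and by tensor products of algebras.

\emph{(3)} For every idempotent $e\in B$, the algebra $eBe$ factors through $B$.

\emph{(4)} Every algebra factors through an algebra of finite global dimension.
\end{lemma}

\begin{proof}
For (1), let $(V,U)$ and $(V',U')$ be the two factorizations, and take the pair $(V\lot_BV',\,U'\lot_BU)$. Since $U$ is perfect over $B$, the complex $U'\lot_BU$ lies in the thick subcategory of $\der(B')$ generated by $U'$, and so it is perfect over $B'$. Part (2) is immediate, and for (3) we take $V=eB$ and $U=Be$. Finally, by \cite{Auslander}, the algebra $\Gamma=\operatorname{End}_A(\bigoplus_{i=1}^{\ell}A/\rad^i)^{\op}$ has finite global dimension, where $\ell$ is the Loewy length of $A$. Since $A\simeq e\Gamma e$ for an idempotent $e$, part (4) follows from (3).
\end{proof}

By part (4), a factorization alone says nothing about cohomology. Properness is what makes the difference.

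\begin{proposition}\label{prop:modules}
Let $A$ and $B$ be Gorenstein algebras, and suppose that $A$ factors properly through $B$. Then $A$ separably quasi-divides $B$. If $A$ is selfinjective, then it separably divides $B$.
\end{proposition}

\begin{proof}
Let $(V,U)$ be a proper factorization. We first show that $V$ may be taken to be perfect on both sides. Put $U^\vee=\RHom_{A^{\op}}(U,A)$. By adjunction, the split epimorphism $V\lot_BU\to A$ factors through the evaluation map $U^\vee\lot_BU\to A$, so the latter is a split epimorphism too. We may therefore assume that $V=U^\vee$. This complex is perfect over $A$, because $U$ is perfect over $A^{\op}$. Moreover,
$$U^\vee\simeq D(U\lot_ADA).$$
The left $A$-module $DA$ has finite projective dimension, so $U\lot_ADA$ is perfect over $B$. Its dual then has finite injective dimension over $B^{\op}$, and is perfect since $B$ is Gorenstein.

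Next, truncate projective bimodule resolutions of $U$ and $V$. For large $r$ and $s$, this gives maps $U\to U'[r]$ and $V\to V'[s]$ whose cones are perfect complexes of bimodules, where $U'$ and $V'$ are bimodules that are projective on both sides. Tensoring a perfect complex of bimodules with a complex that is perfect on both sides produces a perfect complex of bimodules. Hence, in the singularity category $\sing(A^e)$,
$$V\lot_BU\simeq(V'\ot_BU')[m],\qquad m=r+s.$$
It follows that $\Omega^m_{A^e}(A)$ is a direct summand of $V'\ot_BU'$ in $\sing(A^e)$.

The algebra $A^e$ is Gorenstein by \cite[Lemma 2.1]{BerghJorgensen}. Increasing $s$ by one replaces $V'\ot_BU'$ by a syzygy of itself, since $-\ot_BU'$ is exact and takes projective bimodules to projective bimodules. For large $s$, both $\Omega^m_{A^e}(A)$ and $V'\ot_BU'$ are therefore Gorenstein projective. By \cite[Theorem 4.4.1]{Buchweitz}, the stable category of such modules is equivalent to $\sing(A^e)$. Thus $\Omega^m_{A^e}(A)$ is a direct summand of $(V'\ot_BU')\oplus(A^e)^N$ for some $N$. This bimodule is in turn a summand of
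$$\bigl(V'\oplus(A\ot B)^N\bigr)\ot_B\bigl(U'\oplus(B\ot A)\bigr),$$
and so $A$ separably quasi-divides $B$.

Suppose now that $A$ is selfinjective. Then so is $A^e$, and the cosyzygy $X=\Omega_{A^e}^{-m}(A)$ is projective on both sides. In the stable category of $A^e$, we have $X\ot_A\Omega^m_{A^e}(A)\simeq A$. Hence $A$ is a summand of $(X\ot_AV')\ot_BU'$ in that category. The bimodule $X\ot_AV'$ is projective on both sides, and we finish by adding free summands as before.
\end{proof}

\section{Algebras with finitely generated cohomology}\label{sec:converse}

We now show that \Fg\ is exactly what is needed in order to make a factorization proper. The price is one new variable for each parameter in the Hochschild cohomology ring.

Let $t\in\Ext^1_{T_1}(k,k)$ be the generator of the polynomial ring $\Ext^*_{T_1}(k,k)$. For an element $\zeta\in\Hoch^n(A)$ of positive even degree, define $C_\zeta\in\der(T_1\ot A^e)$ by the distinguished triangle
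$$k\ot A\xrightarrow{\;1\ot\zeta\,-\,t^n\ot1\;}(k\ot A)[n]\longrightarrow C_\zeta\longrightarrow(k\ot A)[1].$$
Thus $C_\zeta$ is a Koszul object on which $\zeta$ is identified with $t^n$.

\begin{lemma}\label{lem:koszul}
In $\der(A^e)$, the complex $C_\zeta$ is isomorphic to the cone of $\zeta\colon A\to A[n]$, and
$$k\lot_{T_1}C_\zeta\simeq\bigoplus_{i=1}^{n}A[i].$$
\end{lemma}

\begin{proof}
The map $t^n\ot1$ becomes zero when the action of $T_1$ is forgotten, which gives the first claim. For the second, write $Y=k\lot_{T_1}k=\bigoplus_{i\ge0}k[i]$ as $Y_{<n}\oplus Y_{\ge n}$. The map $Y\to Y[n]$ induced by $t^n$ restricts to a quasi-isomorphism on $Y_{\ge n}$. The map $1\ot\zeta$ is zero on cohomology, since $n>0$. Consequently, the map $Y\ot A\to(Y\ot A)[n]$ induced by $1\ot\zeta-t^n\ot1$ restricts to an isomorphism on $Y_{\ge n}\ot A$. Its cone is therefore $(Y_{<n}\ot A)[1]$.
\end{proof}

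\begin{proposition}\label{prop:proper}
Suppose that $A$ satisfies \Fg, and let $d$ be the Krull dimension of $\Hoch^*(A)$. If $A$ factors through $B$, then it factors properly through $B\ot T_d$.
\end{proposition}

\begin{proof}
Let $(V_0,U_0)$ be a factorization through $B$. Choose homogeneous elements $\zeta_1,\dots,\zeta_d$ of positive even degrees such that $\Hoch^*(A)/(\zeta_1,\dots,\zeta_d)$ is finite dimensional, and put
$$U=U_0\lot_AC_{\zeta_1}\lot_A\cdots\lot_AC_{\zeta_d}.$$
This is a complex of $(B\ot T_d)$-$A$-bimodules, with $y_i$ acting on $C_{\zeta_i}$. Each $C_{\zeta_i}$ is perfect over $A$ on either side, so $U$ has finite dimensional total cohomology.

By Lemma \ref{lem:koszul}, the complex $k\lot_{T_d}U$ is a finite nonempty direct sum of shifts of $U_0$ in $\der(B\ot A^{\op})$. This has two consequences. First, the complex
$$(B/\rad\ot k)\lot_{B\ot T_d}U\simeq B/\rad\lot_B(k\lot_{T_d}U)$$
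is bounded, so that $U$ is perfect over $B\ot T_d$. Second, $(V_0\ot k)\lot_{B\ot T_d}U$ has a shift of $V_0\lot_BU_0$, and hence a shift of $A$, as a direct summand. Taking for $V$ a suitable shift of $V_0\ot k$, we obtain a factorization through $B\ot T_d$.

It remains to show that $U$ is perfect over $A^{\op}$. For a complex $M$ of right $A$-modules with finite dimensional total cohomology, put
$$E(M)=\bigoplus_i\Hom_{\der(A^{\op})}(M,(A/\rad)[i]).$$
By \Fg, this is a finitely generated $\Hoch^*(A)$-module. By Lemma \ref{lem:koszul}, the complex $M\lot_AC_\zeta$ is the cone of the action of $\zeta$ on $M$. So, up to shifts, $E(M\lot_AC_\zeta)$ is an extension of the kernel and the cokernel of $\zeta$ on $E(M)$. It is therefore annihilated by $\zeta^2$, and by the square of every even element that annihilates $E(M)$. By induction, $E(U)$ is annihilated by a power of each $\zeta_i$. Being finitely generated, it is finite dimensional, and so $U$ is perfect over $A^{\op}$.
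\end{proof}

This gives our first main result.

\begin{theorem}\label{thm:converse}
For a finite dimensional algebra $A$ over a perfect field, the following are equivalent.

\emph{(1)} The algebra $A$ satisfies \Fg.

\emph{(2)} The algebra $A$ is Gorenstein, and separably quasi-divides $\Gamma\ot\Lambda_d$ for some $d\ge0$ and some algebra $\Gamma$ of finite global dimension.

\noindent If $A$ is selfinjective, then these are also equivalent to the following.

\emph{(3)} The algebra $A$ separably divides $\Gamma\ot\Lambda_d$ for some $d\ge0$ and some algebra $\Gamma$ of finite global dimension.

\noindent In both \emph{(2)} and \emph{(3)}, the least possible $d$ is the Krull dimension of $\Hoch^*(A)$.
\end{theorem}

\begin{proof}
Each of (2) and (3) implies (1), by Theorem \ref{thm:known} and Remark \ref{rem:exterior}. Suppose that (1) holds, and let $d$ be the Krull dimension of $\Hoch^*(A)$. Then $A$ is Gorenstein. By Lemma \ref{lem:basic}(4), it factors through an algebra $\Gamma$ of finite global dimension, and by Proposition \ref{prop:proper} it factors properly through the Gorenstein algebra $\Gamma\ot T_d$. Proposition \ref{prop:modules} and Remark \ref{rem:exterior}(1) now give (2), and also (3) when $A$ is selfinjective.

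Finally, suppose that $A$ separably quasi-divides $B=\Gamma'\ot\Lambda_c$ through $U$ and $V$, where $\Gamma'$ has finite global dimension. Some syzygy of $A/\rad$ is then a direct summand of $V\ot_BN$, where $N=U\ot_AA/\rad$. Every $B$-module has complexity at most $c$, and $V\ot_B-$ takes projective resolutions to projective resolutions. So the complexity of $A/\rad$ is at most $c$. Under \Fg, this complexity equals $d$ (cf.\ \cite[Theorem 2.5]{EHSST}), and hence $d\le c$.
\end{proof}

\section{Exterior algebras and fields of definition}\label{sec:belyi}

In this section, we work in characteristic zero and ask when the factor $\Gamma$ can be absorbed into the exterior algebra. Given a subfield $k_0\subseteq k$, we say that an algebra is \emph{defined over} $k_0$ if it has a basis whose structure constants belong to $k_0$.

We begin over $\Q$, with the aim of factoring an algebra through the incidence algebra of a finite poset. Let $\Gamma$ be a finite dimensional $\Q$-algebra. Suppose that we are given a small category $\D$, a covariant functor $U$ from $\D$ to right $\Gamma$-modules, and a contravariant functor $V$ from $\D$ to left $\Gamma$-modules. The \emph{bar complex} $\beta(\D)$ is the complex of $\Gamma$-bimodules with
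$$\beta(\D)_n=\bigoplus_{c_0\to\cdots\to c_n}V(c_n)\ot U(c_0).$$
Its differential is $\sum_i(-1)^id_i$. Here $d_i$ omits $c_i$, with $d_0$ pushing forward to $U(c_1)$ and $d_n$ pulling back to $V(c_{n-1})$. This complex represents the derived tensor product of $V$ and $U$ over the linearization $\Q\D$ of $\D$.

Let $\F$ be the category of the free right modules $\Gamma^n$, for $n\ge0$. We regard it as an ordinary category, forgetting its linear structure. Put $U(c)=c$ and $V(c)=\Hom_\Gamma(c,\Gamma)$. Evaluation defines an augmentation $\beta(\F)\to\Gamma$. The next lemma says that forgetting the linear structure costs nothing. It is a form of the fact that Mac Lane and Hochschild homology agree over $\Q$ (cf.\ \cite{JibladzePirashvili}), and the proof uses Pirashvili's vanishing lemma \cite{Pirashvili}. We include the whole argument.

\begin{lemma}\label{lem:maclane}
The augmentation $\beta(\F)\to\Gamma$ is a quasi-isomorphism.
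\end{lemma}

\begin{proof}
We compute $\Tor_*(V,U)$ in the category of functors from $\F$ to $\Q$-vector spaces. The functors $P_c=\Q[\Hom_\Gamma(c,-)]$ are projective generators, and $\Tor_0(V,P_c)=V(c)$. The constant functor $\Q=P_0$ splits off $P_c$, say $P_c=\Q\oplus\overline{P}_c$. From $P_c\ot P_{c'}\simeq P_{c\oplus c'}$ we obtain
$$P_{c\oplus c'}\simeq\Q\oplus\overline{P}_c\oplus\overline{P}_{c'}\oplus(\overline{P}_c\ot\overline{P}_{c'}).$$
The last summand is therefore projective. Since $V(0)=0$ and $V(c\oplus c')=V(c)\oplus V(c')$, counting dimensions gives $\Tor_0(V,\overline{P}_c\ot\overline{P}_{c'})=0$. Every functor that vanishes at $0$ has a resolution by direct sums of functors $\overline{P}_c$. Hence $\Tor_*(V,F\ot F')=0$ whenever $F(0)=F'(0)=0$. For $j\ge2$, the exterior power $\wedge^jU$ is a direct summand of $U^{\ot j}$, and so $\Tor_*(V,\wedge^jU)=0$. The same is true for $j=0$, because $V(0)=0$.

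Now let $K(c)$ be the standard complex computing the rational homology of the additive group $U(c)$. Its $n$th term is $\Q[U(c)^n]=P_{\Gamma^n}(c)$, so $K$ is a complex of projective functors. Its $j$th homology is $\wedge^jU$, since $U(c)$ is a $\Q$-vector space. By the above, the hyperhomology spectral sequence collapses to isomorphisms
$$\Tor_i(V,U)\simeq H_{i+1}(V\ot_{\Q\F}K).$$
The complex $V\ot_{\Q\F}K$ has terms $V(\Gamma^n)=\Gamma^n$, and its face maps omit an outer entry or add two adjacent entries. It is the chain complex of the simplicial abelian group $K(\Gamma,1)$, whose homology is $\Gamma$, concentrated in degree one. Thus $\beta(\F)$ has homology only in degree zero, of dimension $\dim\Gamma$. The augmentation is surjective, and the result follows.
\end{proof}

To pass from $\F$ to a poset, we use barycentric subdivision. For a small category $\D$, let $\D'$ be the category whose objects are the strings $\sigma=(c_0\to\cdots\to c_n)$ in $\D$. A morphism from a string $\tau$ of length $m$ to $\sigma$ is an injective order preserving map $\{0,\dots,m\}\to\{0,\dots,n\}$ along which $\sigma$ restricts to $\tau$. Sending a string to its last object defines a functor $\D'\to\D$. We form $\beta(\D')$ with the pullbacks of $U$ and $V$ along this functor.

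\begin{lemma}\label{lem:subdivision}
There is a chain map $\sd\colon\beta(\D)\to\beta(\D')$ of complexes of bimodules, which in degree zero is the inclusion of the strings of length zero. The image of the summand indexed by $\sigma$ involves only chains of substrings of $\sigma$ of strictly increasing lengths.
\end{lemma}

\begin{proof}
Let $\sigma=(c_0\to\cdots\to c_n)$, let $v\in V(c_n)$ and $u\in U(c_0)$, and write $u_j$ for the image of $u$ in $U(c_j)$. For a permutation $w$ of $\{0,\dots,n\}$, let $\sigma^w_j$ be the restriction of $\sigma$ to $\{w(0),\dots,w(j)\}$. Then $\sigma^w=(\sigma^w_0\to\cdots\to\sigma^w_n)$ is a string in $\D'$ ending at $\sigma$. Define
$$\sd(v\ot\sigma\ot u)=\sum_w\sgn(w)\,v\ot\sigma^w\ot u_{w(0)}.$$
For $j<n$, the images under $d_j$ of the terms indexed by $w$ and by $w\circ(j,j+1)$ cancel. When $j=0$, this is because both $u_{w(0)}$ and $u_{w(1)}$ are pushed forward to $u_{\max\{w(0),w(1)\}}$. The images under $d_n$ of the terms with $w(n)=i$ add up to $(-1)^{n-i}\sd(d_i(v\ot\sigma\ot u))$. Hence $\sd$ commutes with the differentials.
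\end{proof}

\begin{proposition}\label{prop:arithmetic}
Let $k$ be a field of characteristic zero, and $A$ a $k$-algebra which is defined over a number field. Then $A$ factors through $T_n$ for some $n$.
\end{proposition}

\begin{proof}
We proceed in four steps, using Lemma \ref{lem:basic} throughout.

(1) Write $A=A_0\ot_Kk$, where $K\subseteq k$ is a number field, and regard $A_0$ as a $\Q$-algebra. Since $k$ is a direct factor of $K\ot_\Q k$, the algebra $A$ is a direct factor of $A_0\ot_\Q k$. We may therefore assume that $k=\Q$, and then that $A$ is an algebra $\Gamma$ of finite global dimension. As $\Q$ is perfect, $\Gamma$ has a finite resolution $F$ by finitely generated projective $\Gamma^e$-modules.

(2) We show that $\Gamma$ factors through an incidence algebra. Let $\mathscr{P}$ be the full subcategory of $\F''$ formed by the strings in $\F'$ whose objects have strictly increasing lengths. A substring of such a string is determined by the set of lengths that occur in it. Hence there is at most one morphism between any two objects of $\mathscr{P}$, and $\mathscr{P}$ is a poset. By Lemma \ref{lem:subdivision}, the composite $\sd\circ\sd$ maps $\beta(\F)$ into $\beta(\mathscr{P})$, compatibly with the evaluation maps to $\Gamma$.

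By Lemma \ref{lem:maclane}, the augmentation $F\to\Gamma$ lifts to a chain map $F\to\beta(\F)$. Since $F$ is bounded and finitely generated, its image in $\beta(\mathscr{P})$ lies in $\beta(P)$ for some finite full subposet $P$. The composite $F\to\beta(P)\to\Gamma$ is a quasi-isomorphism, so $\Gamma$ is a direct summand of $\beta(P)$ in $\der(\Gamma^e)$. Now $\beta(P)$ is the derived tensor product, over the incidence algebra $\Q P$, of the bimodules $\bigoplus_{p\in P}V(p)$ and $\bigoplus_{p\in P}U(p)$. The latter is finite dimensional, and hence perfect over $\Q P$. Thus $\Gamma$ factors through $\Q P$.

(3) The map $p\mapsto\{q\mid q\le p\}$ embeds $P$ as a full subposet of the Boolean lattice on $n=|P|$ elements. The incidence algebra of this lattice is $R^{\ot n}$, where $R$ is the path algebra of a single arrow. So $\Q P\simeq eR^{\ot n}e$ for an idempotent $e$, and it is enough to show that $R$ factors through $T_1=\Q[y]/(y^2)$.

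(4) The algebra $R$ has a basis consisting of two idempotents $e_0,e_1$ and an arrow $a=e_1ae_0$. Let $V_1$ be $R$, with $y$ acting on the right as $a$. Let $U_1$ be the two-term complex of $T_1$-$R$-bimodules
$$T_1\ot R\longrightarrow T_1\ot R,\qquad s\ot r\mapsto sy\ot r-s\ot ar,$$
which is perfect over $T_1$. Then $V_1\lot_{T_1}U_1$ is the complex $R\ot R\to R\ot R$ with differential $r\ot r'\mapsto ra\ot r'-r\ot ar'$. Assign the weight $i-j$ to the summand $Re_i\ot e_jR$. The differential lowers the weight by one, and so the complex has
$$Re_1\ot e_0R\longrightarrow(Re_0\ot e_0R)\oplus(Re_1\ot e_1R)$$
as a direct summand. This is the standard bimodule resolution of $R$.
\end{proof}

The arithmetic hypothesis cannot be omitted, because fields of definition pass to separable divisors. The proof transfers the Kodaira-Spencer class of one algebra to the other.

\begin{proposition}\label{prop:field}
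Let $k_0\subseteq k$ be algebraically closed fields of characteristic zero. If $A$ separably divides $B$, and $B$ is defined over $k_0$, then $A$ is defined over $k_0$.
\end{proposition}

\begin{proof}
Let ${_BU_A}$ and ${_AV_B}$ be as in the definition, with bimodule maps $\iota\colon A\to V\ot_BU$ and $\pi\colon V\ot_BU\to A$ such that $\pi\iota=1$. The element $z=\iota(1)$ commutes with $A$, and $\pi(z)=1$. Fix a basis $a_1,\dots,a_n$ of $A$, with structure constants $\mu=(\mu_{ij}^l)$.

Let $\partial$ be a derivation of $k$ over $k_0$. Since $B$ is defined over $k_0$, it extends to a ring derivation $\partial_B$ of $B$. Write the left $B$-module $U$ as $B^s\varepsilon$ for an idempotent matrix $\varepsilon$, and put $\partial_U(u)=\partial_B(u)\varepsilon$. Then
$$\partial_U(bu)=\partial_B(b)u+b\,\partial_U(u).$$
Define $\partial_A(\sum\lambda_ia_i)=\sum\partial(\lambda_i)a_i$, and for $a,a'\in A$ and $u\in U$ put
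\begin{align*}
\kappa(a,a')&=\partial_A(aa')-\partial_A(a)a'-a\,\partial_A(a'),\\
\rho_a(u)&=\partial_U(ua)-\partial_U(u)a-u\,\partial_A(a).
\end{align*}
The map $\kappa$ is $k$-bilinear, with structure constants $\partial(\mu_{ij}^l)$. The expression $\rho_a(u)$ is $B$-linear in $u$ and $k$-linear in $a$. Expanding the definitions gives
$$u\,\kappa(a,a')=\rho_{a'}(ua)+\rho_a(u)a'-\rho_{aa'}(u).$$
Each $\rho_a$ induces an endomorphism $1\ot\rho_a$ of the left $A$-module $V\ot_BU$. Put $f(a)=\pi((1\ot\rho_a)(z))$. Apply the last identity to $z$, use that $za=az$, and then apply $\pi$. The result is
$$\kappa(a,a')=af(a')+f(a)a'-f(aa').$$
In other words, $\partial(\mu)$ is tangent at $\mu$ to the orbit $O$ of $\mu$ under change of basis by $\GL_n$.

Let $X$ be the irreducible $k_0$-subvariety of affine $n^3$-space with generic point $\mu$. Its tangent vectors at $\mu$ are the derivations $k_0(\mu)\to k$ over $k_0$. In characteristic zero these extend to $k$, so they are all of the form $\partial(\mu)$, and hence tangent to $O$. Let $Y$ be the closure of the image of the action map $\GL_n\times X\to\mathbb{A}^{n^3}$. It is irreducible and defined over $k_0$. The differential of the action map at $(1,\mu)$ has rank $\dim O$, by what we have just shown. By equivariance, and because $\mu$ is generic in $X$, this is the generic rank of the differential, which in characteristic zero equals $\dim Y$. Hence the orbit $O$ is open in $Y_k$. The $k_0$-points of $Y$ are dense in $Y_k$, so $O$ contains one of them. This gives a basis of $A$ with structure constants in $k_0$.
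\end{proof}

We can now describe the separable divisors of exterior algebras.

\begin{theorem}\label{thm:belyi}
Let $A$ be a finite dimensional algebra over an algebraically closed field of characteristic zero. Then the following are equivalent.

\emph{(1)} The algebra $A$ separably divides an exterior algebra.

\emph{(2)} The algebra $A$ is selfinjective, satisfies \Fg, and is defined over $\Qbar$.

\noindent Moreover, an arbitrary algebra defined over $\Qbar$ satisfies \Fg\ if and only if it is Gorenstein and separably quasi-divides an exterior algebra.
\end{theorem}

\begin{proof}
Suppose that $A$ separably divides $\Lambda_n$, through $U$ and $V$. Then $A$ satisfies \Fg\ by Theorem \ref{thm:known}(1), and is defined over $\Qbar$ by Proposition \ref{prop:field}. The $\Lambda_n$-module $U\ot_ADA$ embeds in a projective module. Since $V\ot_{\Lambda_n}-$ is exact and preserves projectives, the summand $DA$ of $V\ot_{\Lambda_n}U\ot_ADA$ embeds in a projective $A$-module. It is injective, hence projective, and so $A$ is selfinjective.

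Now let $A$ be any algebra that satisfies \Fg\ and is defined over $\Qbar$. It is Gorenstein, and its finitely many structure constants lie in a number field. By Proposition \ref{prop:arithmetic}, it factors through some $T_n$, and by Proposition \ref{prop:proper} it factors properly through $T_n\ot T_d=T_{n+d}$. By Proposition \ref{prop:modules} and Remark \ref{rem:exterior}(1), it separably quasi-divides $\Lambda_{n+d}$, and separably divides it if $A$ is selfinjective. This proves that (2) implies (1), together with one direction of the last statement. The other direction is Theorem \ref{thm:known}(2).
\end{proof}

\begin{remark}\label{rem:sharp}
(1) The last condition in Theorem \ref{thm:belyi}(2) does not follow from the first two. For a transcendental complex number $\lambda$, consider
$$A_\lambda=\mathbb{C}[x,y]/\bigl(xy(x-y)(x-\lambda y),\;x^5+y^5\bigr).$$
This is an artinian complete intersection, so it is selfinjective and satisfies \Fg. It is isomorphic to its associated graded algebra, which determines the quartic up to linear substitutions and scalars. Comparing cross-ratios, we see that $A_\lambda\simeq A_{\lambda'}$ for only finitely many $\lambda'$. If $A_\lambda$ were defined over $\Qbar$, then automorphisms of $\mathbb{C}$ over $\Qbar$ would give $A_\lambda\simeq A_{\lambda+m}$ for all integers $m$. Hence $A_\lambda$ does not separably divide any exterior algebra, and the factor $\Gamma$ in Theorem \ref{thm:converse} cannot be removed in general.

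(2) The proof of Lemma \ref{lem:maclane} uses characteristic zero in an essential way. We do not know which algebras separably divide exterior algebras in positive characteristic.
\end{remark}

\section{Finite tensor categories and other applications}\label{sec:applications}

Let $k$ be algebraically closed, and $\C$ a finite tensor category over $k$. The conjecture of Etingof and Ostrik asserts that $\Ext^*_{\C}(\mathbf{1},\mathbf{1})$ is Noetherian, and that $\Ext^*_{\C}(M,N)$ is finitely generated over it for all objects $M$ and $N$. As an abelian category, $\C$ is the module category of a selfinjective algebra $A_{\C}$, obtained from a projective generator. By \cite{Bergh2}, the conjecture holds for $\C$ if and only if $A_{\C}$ satisfies \Fg; for Hopf algebras this is \cite[Lemma 4.2]{Bergh}. Let us say that $\C$ \emph{separably divides} another finite tensor category $\D$ if $A_{\C}$ separably divides $A_{\D}$.

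\begin{theorem}\label{thm:tensor}
Let $\C$ be a finite tensor category over an algebraically closed field $k$.

\emph{(1)} The conjecture of Etingof and Ostrik holds for $\C$ if and only if $A_{\C}$ separably divides $\Gamma\ot\Lambda_d$, for some $d$ and some algebra $\Gamma$ of finite global dimension.

\emph{(2)} Suppose that $k$ has characteristic zero, and that $A_{\C}$ is defined over $\Qbar$ (as is automatic when $k=\Qbar$). Then the conjecture holds for $\C$ if and only if $\C$ separably divides a finite symmetric tensor category.
\end{theorem}

\begin{proof}
Part (1) is Theorem \ref{thm:converse}. For (2), if the conjecture holds for $\C$, then $A_{\C}$ separably divides some $\Lambda_n$ by Theorem \ref{thm:belyi}. It therefore separably divides the triangular Hopf algebra $\Lambda_n\rtimes\mathbb{Z}/2$, whose modules form a finite symmetric tensor category. Conversely, finite symmetric tensor categories in characteristic zero satisfy the conjecture by \cite[Theorem 4.3]{Bergh}, and \Fg\ descends to $A_{\C}$ by Theorem \ref{thm:known}(1).
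\end{proof}

Theorem \ref{thm:belyi} also turns known finite generation theorems into statements about bimodules.

\begin{corollary}\label{cor:examples}
Each of the following complex algebras separably divides an exterior algebra.

\emph{(1)} The small quantum group of a simple Lie algebra, at a root of unity whose order is odd, larger than the Coxeter number, and prime to $3$ in type $G_2$.

\emph{(2)} The Hecke algebra of a symmetric group at a root of unity.

\emph{(3)} Every commutative artinian complete intersection whose defining equations have algebraic coefficients.
\end{corollary}

\begin{proof}
All these algebras are selfinjective and defined over $\Qbar$. They satisfy \Fg\ by \cite{GinzburgKumar, BNPP} together with \cite[Lemma 4.2]{Bergh}, by \cite{Linckelmann}, and by \cite{SnashallSolberg}, respectively.
\end{proof}

Finally, we record two consequences for separable equivalence. The first provides a new invariant. The second shows that, apart from this invariant, nothing restricts the algebras with \Fg\ that can occur as direct factors of algebras equivalent to exterior algebras.

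\begin{corollary}\label{cor:equivalence}
Let $k$ be algebraically closed of characteristic zero.

\emph{(1)} Separably equivalent $k$-algebras are defined over the same algebraically closed subfields of $k$.

\emph{(2)} An algebra is a direct factor of an algebra which is separably equivalent to an exterior algebra if and only if it is selfinjective, satisfies \Fg, and is defined over $\Qbar$.
\end{corollary}

\begin{proof}
Part (1) follows from Proposition \ref{prop:field}. For (2), a direct factor of an algebra separably divides that algebra, so the conditions are necessary by Theorem \ref{thm:belyi}. If they hold for $A$, then $A$ separably divides some $\Lambda_n$. Taking direct sums of bimodules, we see that $A\times\Lambda_n$ separably divides $\Lambda_n$. Since $\Lambda_n$ also separably divides $A\times\Lambda_n$, the two are separably equivalent.
\end{proof}

\begin{remark}
Let $A$ be a non-semisimple algebra as in Theorem \ref{thm:belyi}(2), and let $n(A)$ be the least $n$ for which $A$ separably divides $\Lambda_n$. Every object of the stable category $\stable A$ is a summand of one in the image of the triangle functor $V\ot_{\Lambda_n}-$. The stable category of $\Lambda_n$ has dimension $n-1$ by \cite{Rouquier}. Together with the lower bound from \cite{BIKO}, this gives
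$$\operatorname{Kdim}\Hoch^*(A)\le\dim\stable A+1\le n(A)<\infty.$$
For the algebra of a finite symmetric tensor category, the three numbers coincide, since it is separably equivalent to an exterior algebra by \cite[Section 4]{Bergh}. Our construction gives no useful upper bound for $n(A)$ in general.
\end{remark}

\end{document}
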